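\documentclass[12pt, leqno]{article}
\usepackage{amssymb,amsmath}

\newcommand{\g}{\mathfrak g}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gn}{\mathfrak n}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gq}{\mathfrak q}
\newcommand{\gt}{\mathfrak t}
\newcommand{\gu}{\mathfrak u}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Nrd}{Nrd}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

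\begin{document}

\title{On the Lie fields of the forms of a simple Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g$ be an absolutely simple Lie algebra over a field $k$ of
characteristic zero, and let $D(\g)$ be its Lie field, i.e.\ the skew field
of fractions of its enveloping algebra. We prove that two real forms of a
complex simple Lie algebra have isomorphic Lie fields only if they are
isomorphic. More generally, among the $k$-forms of a given simple Lie algebra,
$D(\g)$ determines the Tits index of $\g$ over every extension of $k$.
Consequently it determines the form $\g$ itself in types $B$ and $G_2$ for all
$k$, and in types $B$, $C$, $E_7$, $E_8$, $F_4$, $G_2$ when $k$ is a number
field. The proof uses places of skew fields, reduction modulo large primes, and
an integrality property of Poisson valuations which is obtained in the
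Bruhat--Tits building.
\end{abstract}

Key words (2020 MSC): Primary 17B35, Secondary 16K40, 17B63, 20G15.

\section{Introduction}

Let $\g$ be a finite dimensional Lie algebra over a field $k$ of
characteristic zero, and let $D(\g)$ be the skew field of fractions of
$U(\g)$. The problem of classifying the Lie fields $D(\g)$ goes back to
I.~Gelfand and A.~Kirillov, \cite{GK1}, \cite{GK2}. They conjectured that the
Lie field of an algebraic Lie algebra over an algebraically closed field is a
Weyl skew field, and proved this for $\mathfrak{sl}_n$. The first
counterexamples appeared in \cite{AOV}, and A.~Premet, \cite{P}, disproved the
conjecture for the simple Lie algebras not of type $A$, $C$, or $G_2$.

When $k$ is not algebraically closed there is a second question: does $D(\g)$
distinguish $\g$ from its other $k$-forms? P.~Malcolmson, \cite{M}, showed that
a three-dimensional simple Lie algebra is determined by its enveloping algebra,
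and that its Lie field is not a Weyl skew field unless it is split. The recent
preprint \cite{X} studies the Gelfand--Kirillov problem for reductive Lie
algebras by means of a related quadratic obstruction. A comparison with Weyl
skew fields, however, cannot separate two algebras for which the conjecture
fails, such as the real forms of $E_8$. To our knowledge it was not known
whether the Lie field determines a real form, even for the algebras
$\mathfrak{su}(p,q)$.

Our main goal is to prove that it does, for all real forms of all complex
simple Lie algebras. We obtain this from a theorem valid for every $k$: two
forms of a simple Lie algebra with $k$-isomorphic Lie fields have the same Tits
index over every extension of $k$. The proof has two parts. The center of
$D(\g)$ has a natural Galois extension with group the Weyl group, and we show
that the Tits index can be read from $D(\g)$ together with this extension. We
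then show that, outside inner type $A$, every isomorphism of Lie fields
respects the extension.

Several of our tools come from earlier work. Reduction modulo $p$ was brought
to the Gelfand--Kirillov problem in \cite{P}, where it is combined with the
study of the weight lattice as a Galois module in \cite{CKPR}. Poisson
brackets on centers in characteristic $p$ and the limit $p\to\infty$ were used
for Weyl algebras in \cite{Ts} and \cite{BK}; for skew fields see \cite{Tk}.
Our obstruction is a variant of the unramified quaternion classes of
\cite{AM}, in which only the divisors compatible with the Poisson bracket are
tested. Valuations of Poisson fields are also studied in \cite{HTWZ}.

Section 2 relates the parabolic subalgebras of $\g$ to places of central
extensions of $D(\g)$. In Section 3 we study Poisson birational maps between
adjoint orbits. In the fourth section we show that an isomorphism of Lie fields
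gives rise to such a map. The main theorem is proved in the last section, where
we apply it to real forms, number fields, and quadratic forms, and indicate
what remains open.

\section{Places of Lie Fields}

\subsection{Notations and Conventions}
The ground field $k$ has characteristic zero, $\bar k$ is its algebraic
closure, and $\Gal_k:=\Gal(\bar k/k)$. The Lie algebra $\g$ is absolutely
simple, of rank $r$, with $2n$ roots and Killing form $\kappa$. We identify
$\g$ with $\g^*$ by $\kappa$. Put $U:=U(\g)$ and $D:=D(\g)$. If $Z$ is the
center of $U$, then $K:=\Frac Z$ is the center of $D$. Objects attached to a
second Lie algebra $\g'$ carry a prime. For an extension $F/k$ we have
$D(\g_F)=\Frac(D\otimes_kF)$, so a $k$-isomorphism $D\simeq D'$ induces an
$F$-isomorphism $D(\g_F)\simeq D(\g'_F)$.

Let $\ga$ be the abstract Cartan algebra, i.e.\ the common value of
$\gb/[\gb,\gb]$ for the Borel subalgebras $\gb$. It is defined over $k$, and we
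identify it with its dual by means of the form $(\cdot,\cdot)$ induced by
$\kappa$. The roots $\Phi$, the simple roots $\Delta$, and the weight lattice
$P$ then lie in $V:=\Q\Phi\subset\ga\otimes\bar k$. The group $\Gal_k$ acts on
$V$ by permuting $\Delta$. Let $W$ be the Weyl group. The Harish-Chandra
isomorphism identifies $Z$ with $S(\ga)^W$. Hence
$$L:=\Frac S(\ga\otimes\bar k)$$
is a Galois extension of $K$ with group $W\rtimes\Gal_k$, and $V$ is a Galois
stable subspace of $L$. We write $\lambda_\beta$ for $\beta\in V$ regarded as an
element of $L$.

For a $\Gal_k$-stable subset $J\subseteq\Delta$, let $X_J$ be the projective
$k$-variety of parabolic subalgebras whose Levi factor has simple roots $J$.
The {\it Tits index} of $\g$ consists of the Dynkin diagram, the action of
$\Gal_k$ on it, and the set of those $J$ for which $X_J(k)\neq\emptyset$, see
\cite{T}. Set
$$Z_J:=S(\ga)^{W_J},\quad K_J:=\Frac Z_J,\quad U_J:=U\otimes_ZZ_J,\quad
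D_J:=D\otimes_KK_J.$$

We use the following results of Kostant, \cite{K1}. The algebra $S(\g)$ is free
over $S(\g)^{\g}$ and the fibers of the adjoint quotient are geometrically
integral. The nilpotent cone $\cN$ is a normal complete intersection of degree
$|W|$, smooth at the regular nilpotent elements. In particular
$\gr(U\otimes_ZE)=E[\cN]$ for every field $E\supseteq K$.

\subsection{Places and parabolic subalgebras}
Let $F$ be a central subfield of a skew field. An {\it $F$-place} of the skew
field is a valuation, with values in an ordered abelian group, which is trivial
on $F$ and has residue skew field $F$.

\begin{lemma}\label{place}
(i) Let $A$ be a nonnegatively filtered $F$-algebra such that $\gr A$ is a
finitely generated commutative domain with a smooth $F$-point. Then $\Frac A$
has an $F$-place.

(ii) Let $X$ be a projective $k$-variety and $F\supseteq k$. If a skew field
containing $k(X)$ as a $k$-subalgebra has an $F$-place, then
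$X(F)\neq\emptyset$.
\end{lemma}
\noindent{\bf Proof.} (i) The smooth point gives an embedding
$\gr A\subset F[[t_1,\dots,t_s]]$. For $0\ne a\in A$ let $o(a)\in\Z^s$ be the
lexicographically least exponent in the expansion of the symbol of $a$. Then
$v(a):=(-\deg a,o(a))$, ordered lexicographically, is a valuation of the Ore
domain $A$. If $v(a)=v(b)$, then $v(a-cb)>v(a)$ for some $c\in F$. Hence the
extension of $v$ to $\Frac A$ has residue field $F$.

(ii) Restrict the valuation to $k(X)$ and apply the valuative criterion of
properness. \hfill$\square$

\medskip
In the next proof we use the matrix associated with the Casimir element, as in
\cite{K2}.

\begin{lemma}\label{flag}
The algebra $\gr U_J$ is the domain
$B_J:=S(\g)\otimes_{S(\g)^{\g}}S(\ga)^{W_J}$. Moreover $D_J=\Frac U_J$, and
$D_J$ contains $k(X_J)$.
\end{lemma}
\noindent{\bf Proof.} Let $Y$ be the $k$-variety of pairs formed by a Borel
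subalgebra $\gb$, with nilradical $\gn$, and an element of $\gn/[\gn,\gn]$ all
of whose simple root components are nonzero. Over $\bar k$ it is the basic
affine space of the adjoint group. Every $x\in\g$ and every $a\in\ga$ define
vector fields $\hat x$ and $\hat a$ on $Y$. We normalize them so that
$\hat x=\hat a$ at the points above $\gb$ whenever $x\in\gb$ has image $a$.
After the usual shift by $\rho$ we obtain a filtered homomorphism from $U_J$ to
the ring of differential operators of $k(Y)$. Denote by $\mathcal D$ the skew
field of fractions of the latter ring.

By Kostant's results $B_J$ is a domain, and it surjects onto $\gr U_J$. The
symbol map $B_J\to k(T^*Y)$ is injective, since $T^*Y\to\operatorname{Spec}B_J$
is dominant. Therefore $\gr U_J=B_J$ and $U_J\subset\mathcal D$. The ring $D_J$
is a localization of the domain $U_J$ and is finite dimensional over $D$, so it
equals $\Frac U_J$.

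Let $m$ be the dimension of the nilradical of a parabolic subalgebra of type
$J$, and let $\mu$ be the sum of its roots. The top exterior power of the
nilradical embeds $X_J$ in $\mathbb P(\Lambda^m\g)$. Choose a coordinate $\ell$
on $\Lambda^m\g$ which does not vanish identically on $X_J$, and let
$\psi\in\Lambda^m\g\otimes k(X_J)$ be the generator of the tautological line
with $\ell(\psi)=1$. Its coordinates generate $k(X_J)$. For dual bases
$x_i,x^i$ of $\g$ consider
$\Omega:=\sum x_i\otimes\hat x^i\in\operatorname{End}(\Lambda^m\g)\otimes U$.
Since $\hat x(\psi)=-x\psi+\ell(x\psi)\psi$, in
$\Lambda^m\g\otimes\mathcal D$ we have
$$\Omega\psi=\sum(x_i\psi)\hat x^i-\sum x_ix^i\psi+\sum\ell(x^i\psi)x_i\psi .$$
At a point above $\gb$ the vector $\psi$ is $\gb$-highest of weight $\mu$, and
the fields $\hat x$, $x\in\gn$, vanish. Computing in bases adapted to $\gb$ we
find that the three sums equal $\psi\hat\mu$, $(\mu,\mu+2\rho)\psi$, and
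$(\mu,\mu)\psi$. The field $\hat\mu$ commutes with $k(X_J)$. Thus $M\psi=0$,
where $M:=\Omega-\hat\mu+2(\mu,\rho)$. As $\mu$ is fixed by $W_J$ and $\Gal_k$,
the entries of $M$ lie in $U_J$.

The symbol of $M$ at a pair $x\in\gb$ is the operator $x-\mu(x)$ on
$\Lambda^m\g$. It has generic corank one, because the weight $\mu$ has
multiplicity one. A square submatrix with nonsingular symbol annihilates no
nonzero column over $U_J$, hence none over $D_J$. So $M$ has corank at most one
over $D_J$. The rank of a matrix does not change under an extension of skew
fields. Therefore the kernel of $M$ over $\mathcal D$ is $\psi\mathcal D$, and it
contains a nonzero column over $D_J$. Dividing this column by its coordinate
$\ell$, we see that $\psi$ has entries in $D_J$. \hfill$\square$

\begin{proposition}\label{index}
The skew field $D_J$ has a $k$-place if and only if $X_J(k)\neq\emptyset$.
\end{proposition}
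\noindent{\bf Proof.} The ``only if'' part follows from Lemma \ref{flag} and
Lemma \ref{place}, (ii). If $X_J(k)\ne\emptyset$, then $X_J$ is rational over
$k$, and so is the vector bundle $\{(x,\gp)\mid x\in\gp\}$ over it. This bundle
dominates $\operatorname{Spec}B_J$. Hence the $k$-points of
$\operatorname{Spec}B_J$ are dense, one of them is smooth, and Lemma
\ref{place}, (i), applies. \hfill$\square$

\section{Poisson Valuations on Adjoint Orbits}

In this section $E/k$ is a finite Galois extension with group $\Gamma$ which
splits $\g$. We call a fiber $O\subset\g$ of the adjoint quotient over a
$k$-point an {\it $E$-generic orbit} if, for $x\in O$, the operator $\ad x$ has
$2n$ distinct nonzero eigenvalues $c_\beta$, $\beta\in\Phi$, all of which lie in
$E$. Then $O_E\simeq G/T$, where $G$ is split and simply connected and $T$ is a
split maximal torus. The invertible functions on $O_E$ are constant and
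$\Pic O_E=P$, the root $\beta$ being the class of the bundle $\cL_\beta$ of
$c_\beta$-eigenlines. Thus $\Gamma$ acts on $P$ and on $V$, and
$\gamma(c_\beta)=c_{\gamma\beta}$. This is the action used in the present
section. The orbit carries the Kirillov--Kostant bracket.

Put $\cF:=E(O)$. Let $X\in\g(\cF)$ be the generic point of $O$ and let
$\gt\subset\g(\cF)$ be its centralizer. Fix a smooth Poisson $E$-variety whose
function field is the Poisson field $\cF$, and a prime divisor on it. Denote by
$R$, $v$, and $\pi$ the local ring of the divisor, its valuation, and a
uniformizer. Then $\{R,R\}\subseteq R$, the module $\Omega_{R/E}$ is free, and
its dual $\operatorname{Der}_ER$ has a basis $\delta_1,\dots,\delta_{2n}$ with
$\delta_1\pi=1$ and $\delta_i\pi=0$ for $i>1$.

For a Chevalley basis $\mathbf e=(h_i,e_\beta)$ of $\g(\cF)$ and
$y\in V\otimes\R$ define an additive norm on $\g(\cF)$ by
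$$v_{\mathbf e,y}\Big(\sum a_ih_i+\sum a_\beta e_\beta\Big):=
\min\{v(a_i),\ v(a_\beta)+(\beta,y)\}.$$
These norms are the points of the Bruhat--Tits building, and those with a fixed
$\mathbf e$ form an apartment. We recall from \cite{BT} that any two alcoves lie
in a common apartment, and that the Euclidean metrics of the apartments define
a metric of nonpositive curvature. The semilinear automorphisms of $\g(\cF)$
over automorphisms of $(\cF,v)$ act by isometries. Let $w_0$ be the norm defined
by the lattice $\g(R)$.

Choose $\mathbf e$ so that the $h_i$ span $\gt$ and
$[X,e_\beta]=c_\beta e_\beta$. Then $X$ has constant coordinates in
$\mathbf e$. In analogy with Kempf's optimal one-parameter subgroup, \cite{Ke},
we let $w=v_{\mathbf e,y}$ be {\it the unique point of the apartment of $\gt$
nearest to $w_0$}. An apartment through $w_0$ and $w$ gives a Chevalley basis
$\mathbf e'=(h'_i,e'_\beta)$ of $\g(R)$ and an element $\mu$ such that
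$$w_0=v_{\mathbf e',0},\qquad w=v_{\mathbf e',\mu}.$$
On each closed alcove the squared distance to $w_0$ is a strictly convex
quadratic polynomial with rational coefficients. Hence $y$ and $\mu$ lie in
$V$. We regard them also as elements of $\sum\Q h_i$ and $\sum\Q h_i'$,
respectively.

Let $\bar\g$ be the quotient of $\gr_w\g(\cF)$ obtained by setting $\pi=1$. It
is a $\Q/\Z$-graded Lie algebra over $R/\pi R$. Every nonzero $a\in\g(\cF)$ has
a leading term $\bar a\in\bar\g$, and the leading terms of $\mathbf e$ and
$\mathbf e'$ are Chevalley bases of $\bar\g$. Their Cartan subalgebras
$\bar\gt$ and $\bar\gt'$ have degree zero, and $\bar\gt$ is the centralizer of
$\bar X$. For $\eta\in V$ let $\gp(\eta)\subseteq\bar\g$ be the parabolic
subalgebra spanned by $\bar\gt'$ and the $\bar e'_\beta$ with
$(\beta,\eta)\geq0$.

\begin{lemma}\label{nearest}
If $\eta\in V$ and $(\mu,\eta)<0$, then $\bar\gt\not\subseteq\gp(\eta)$.
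\end{lemma}
\noindent{\bf Proof.} Suppose that $\bar\gt\subseteq\gp(\eta)$. Over the
algebraic closure of $R/\pi R$, an element of the corresponding parabolic
subgroup conjugates $\bar\gt'$ to $\bar\gt$. It takes $\eta\in\bar\gt'$ to a
rational element $\eta_1\in\bar\gt$, and the eigenvalues of $\ad\eta$ and
$\ad\eta_1$ define the same decreasing filtration of $\bar\g$.

Expand $e'_\beta$ in the basis $\mathbf e$. The terms of the least $w$-value
have $\eta_1$-weight at least $(\beta,\eta)$. For small $\varepsilon>0$ it
follows that
$v_{\mathbf e,y+\varepsilon\eta_1}(e'_\beta)\geq(\beta,\mu+\varepsilon\eta)$,
and likewise $v_{\mathbf e,y+\varepsilon\eta_1}(h'_i)\geq0$. Thus
$v_{\mathbf e,y+\varepsilon\eta_1}\geq v_{\mathbf e',\mu+\varepsilon\eta}$, and
by symmetry the two norms are equal. This is a point of the apartment of $\gt$
at distance $|\mu+\varepsilon\eta|<|\mu|$ from $w_0$, which contradicts the
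choice of $w$. \hfill$\square$

\begin{proposition}\label{integral}
The norm $w$ takes integer values on $\g(\cF)\setminus\{0\}$.
\end{proposition}
\noindent{\bf Proof.} Suppose not. Then the set
$$\Psi:=\{\beta\in\Phi\mid(\beta,\mu)<0,\ (\beta,\mu)\notin\Z\}$$
is nonempty and $\mu\neq0$. We attach a regular one-form to each
$\beta\in\Psi$ and then compute the brackets of these forms.

{\it Step 1.} A derivation $\delta\in\operatorname{Der}_E\cF$ acts on
$\g(\cF)=\g\otimes\cF$ through the second factor. Let $\delta_{\mathbf e}$ and
$\delta_{\mathbf e'}$ be its actions on the coordinates in $\mathbf e$ and
$\mathbf e'$. The differences of these three operators are $\cF$-linear
derivations, so
$$\delta-\delta_{\mathbf e'}=\ad\xi_1(\delta),\qquad
\delta_{\mathbf e'}-\delta_{\mathbf e}=\ad\xi_2(\delta)$$
with $\xi_1(\delta),\xi_2(\delta)\in\g(\cF)$. Put $\xi:=\xi_1+\xi_2$, and for
$a\in\g(\cF)$ define a one-form by $\theta_a(\delta):=\kappa(a,\xi(\delta))$.

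Since $\delta_{\mathbf e}X=0$, we have $\delta X=[\xi(\delta),X]$. Hence
$d\kappa(x,X)=\theta_{[X,x]}$ for $x\in\g$. Let $S$ be the inverse of $\ad X$ on
$\gt^\perp$. The identity $\{\kappa(x,X),\kappa(x',X)\}=\kappa([X,x],x')$ shows
that the Poisson bivector is given by
\begin{equation}\label{bivector}
\langle\theta_a,\theta_b\rangle=\kappa(a,Sb),\qquad a,b\in\gt^\perp .
\end{equation}

{\it Step 2.} If $\delta R\subseteq R$, then $\xi_1(\delta)\in\g(R)$. If in
addition $\delta\pi\in\pi R$, then neither $\delta_{\mathbf e}$ nor
$\delta_{\mathbf e'}$ decreases $w$, and so $w(\xi_2(\delta))\geq0$, because
$\bar\g$ has trivial center. As $v(\kappa(a,b))\geq w(a)+w(b)$, for such
$\delta$ we obtain
\begin{equation}\label{log}
\theta_a(\delta)\in R\quad\text{whenever } a\in\g(R) \text{ and } w(a)>-1 .
\end{equation}
This applies to $\delta_2,\dots,\delta_{2n}$ and to $\partial:=\pi\delta_1$. For
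the latter we can say more. We have $\xi_1(\partial)\in\pi\g(R)$, and both
$\partial_{\mathbf e'}+\ad\mu$ and $\partial_{\mathbf e}+\ad y$ act on
$\gr_w\g(\cF)$ as multiplication by the degree. Therefore
$w(\xi_2(\partial)+\mu-y)>0$. If $\Lambda:=\{c\in\g(R)\mid w(c)\geq0\}$, it
follows that
\begin{equation}\label{euler}
\theta_c(\partial)\equiv\kappa(c,y-\mu)\pmod{\pi R},\qquad c\in\Lambda .
\end{equation}

{\it Step 3.} Consider the $\cF$-linear map
$$\epsilon:\g(\cF)\to\cF^{r+1},\qquad
\epsilon(c):=(\kappa(c,h_1),\dots,\kappa(c,h_r),\theta_c(\partial)).$$
We claim that $\epsilon(\Lambda)=R^{r+1}$. The elements of $\Lambda$ with
$w=0$ include the $h'_i$ and the $\pi^{-(\beta,\mu)}e'_\beta$ for which
$(\beta,\mu)$ is a nonpositive integer. If the claim fails, then by Nakayama's
lemma and (\ref{euler}) there are $t\in\bar\gt$ and a scalar $s$, not both
zero, such that $t+s\bar\mu$ is orthogonal to the leading terms of all these
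elements. Since $t+s\bar\mu$ has degree zero, it then lies in the nilradical of
$\gp(-\mu)$. As $t$ is semisimple, $s\neq0$. Thus $\bar\gt$ contains an element
$\bar\mu+z$ with $z$ in this nilradical. Such an element is conjugate to
$\bar\mu$ under the unipotent radical, so its centralizer lies in $\gp(-\mu)$.
Hence $\bar\gt\subseteq\gp(-\mu)$, contrary to Lemma \ref{nearest}.

{\it Step 4.} For $\beta\in\Psi$ choose the integer $j\geq0$ for which
$-1<w(\pi^je'_\beta)<0$. Then $\epsilon(\pi^je'_\beta)\in R^{r+1}$, the last
coordinate by (\ref{log}). Subtracting a suitable element of $\Lambda$ we obtain
$a_\beta\in\g(R)\cap\gt^\perp$ with
$$\theta_{a_\beta}(\partial)=0,\qquad -1<w(a_\beta)<0,\qquad
\bar a_\beta=\bar e'_\beta .$$
Thus $\theta_{a_\beta}(\delta_1)=0$, and (\ref{log}) shows that
$\theta_{a_\beta}\in\Omega_{R/E}$. Since $\{R,R\}\subseteq R$, formula
(\ref{bivector}) gives $\kappa(a_\beta,Sa_\gamma)\in R$ for all
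$\beta,\gamma\in\Psi$.

The operator $S$ preserves $w$ and induces the inverse $\bar S$ of $\ad\bar X$
on $\bar\gt^\perp$. If $w(a_\beta)+w(a_\gamma)=-1$, then
$\kappa(\bar e'_\beta,\bar S\bar e'_\gamma)$ is the residue class of
$\pi\kappa(a_\beta,Sa_\gamma)$, hence zero. Otherwise
$w(a_\beta)+w(a_\gamma)\notin\Z$, and
$\kappa(\bar e'_\beta,\bar S\bar e'_\gamma)$ vanishes for reasons of degree. Let
$\gm$ be the sum of the components of $\bar\g$ of nonzero degree, and let $\gu$
be the span of the $\bar e'_\beta$, $\beta\in\Psi$. Then $\bar S\gm=\gm$, and
$\gu$ is its own orthogonal complement in $\gm$. Consequently $\bar S\gu=\gu$,
that is, $\bar X$ normalizes $\gu$.

{\it Step 5.} Put $\eta:=\sum_{\beta\in\Psi}\beta$, so that $(\mu,\eta)<0$. The
normalizer of $\gu$ contains $\bar\gt'$, and so it is spanned by $\bar\gt'$ and
root vectors $\bar e'_\gamma$. Each of these root vectors annihilates the top
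exterior power of $\gu$, which has weight $\eta$; hence $(\gamma,\eta)\geq0$.
Therefore $\bar X\in\gp(\eta)$. A parabolic subalgebra containing a regular
semisimple element contains its centralizer. Thus $\bar\gt\subseteq\gp(\eta)$,
and we again contradict Lemma \ref{nearest}. \hfill$\square$

\medskip
We can now compare two orbits.

\begin{theorem}\label{orbits}
Let $O\subset\g$ and $O'\subset\g'$ be $E$-generic orbits such that $k(O)$ and
$k(O')$ are isomorphic Poisson fields over $k$. Let $\alpha\in\Phi$ have
stabilizer $N\subset\Gamma$, and assume that
$$\alpha\notin2P,\qquad-\alpha\in\Gamma\alpha,\qquad V^N=\Q\alpha .$$
Then there is a nonzero $\chi\in V'$ which is fixed by $N$ and satisfies
$\gamma\chi=-\chi$ whenever $\gamma\alpha=-\alpha$.
\end{theorem}
\noindent{\bf Proof.} After enlarging $k$ inside $E$ we may assume that
$\Gamma$ stabilizes $\{\pm\alpha\}$. Then $k_1:=E^N$ is a quadratic extension of
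$k$; let $\tau$ be its involution. Identify $k(O)$ with $k(O')$. The bundle
$\cL_\alpha$ is defined over $k_1$. Choose a nonzero rational section $e$ of it
over $k_1$. Then $\tau e$ is a rational section of $\cL_{-\alpha}$, and
$$q:=\kappa(e,\tau e)\in k(O)^\times .$$

Consider a prime divisor of $O'$ which remains prime over $k_1$. Take for $R$
the local ring of a prime divisor of $O'_E$ above it. Some
$\gamma\in\Gamma\setminus N$ stabilizes $R$. It fixes $X$ and $w_0$, hence also
$w$. Since $e$ and $\gamma e=\tau e$ are multiples of $e_\alpha$ and
$e_{-\alpha}$,
$$v(q)=w(e)+w(\gamma e)=2w(e).$$
By Proposition \ref{integral} this integer is even. As $O'_E\to O'$ is
unramified, $q$ has even order along the given divisor. It follows that on
$O'_{k_1}$ we can write $\dv q=H+\tau H$ for some divisor $H$. Let
$\chi\in\Pic O'_E=P'$ be the class of $H$. It is fixed by $N$, and
$\tau\chi=-\chi$.

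Suppose that $\chi=0$. The map $\Pic O'_{k_1}\to\Pic O'_E$ is injective by
Hilbert's Theorem 90. Hence $H=\dv f$ with $f\in k_1(O')$, and
$q/(f\cdot\tau f)$ is constant. Replacing $e$ by $e/f$ we may assume that $q$ is
constant. The form $\kappa$ pairs $\cL_\alpha$ and $\cL_{-\alpha}$ perfectly, so
now $\dv e+\tau\dv e=0$ on $O_{k_1}$. Since $\tau$ permutes the prime divisors,
$\dv e=H_1-\tau H_1$ for some divisor $H_1$ on $O_{k_1}$. The class $\chi_1$ of
$H_1$ lies in $P^N\subset\Q\alpha$. Thus $\alpha=\chi_1-\tau\chi_1=2\chi_1$,
which is excluded. \hfill$\square$

\section{On the Classical Limit of an Isomorphism}

In the rest of the paper $\g$ and $\g'$ are $k$-forms of the same simple Lie
algebra and $\varphi:D\to D'$ is a $k$-isomorphism. We identify $K$ with $K'$
by $\varphi$, and embed $L$ and $L'$ over $\bar kK$ in an algebraic closure of
$\bar kK$. Put
$$\cG:=\Gal(LL'/K),\qquad\cG^0:=\Gal(LL'/\bar kK).$$
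The group $\cG$ acts on $V\subset L$ and on $V'\subset L'$, and $\cG^0$ maps onto
both $W$ and $W'$. For $\sigma\in\cG$ let $\cG_\sigma$ be the subgroup generated
by $\cG^0$ and $\sigma$.

Fix $\sigma$. Let $E\subset LL'$ be a finite Galois extension of $K$ which
contains $V$, $V'$, and a finite extension of $k$ splitting $\g$ and $\g'$. Let
$\Gamma$ be the image of $\cG_\sigma$ in $\Gal(E/K)$. The algebra
$U\otimes_ZE$ is the quotient of $U(\g_E)$ by a central character, whose
Harish-Chandra parameter takes the value $\lambda_\beta$ on $\beta$. Its skew
field of fractions is $D\otimes_KE$. We extend $\varphi$ to a
$\Gamma$-equivariant $E$-isomorphism $D\otimes_KE\to D'\otimes_KE$. Choose
Chevalley bases $(x_i)$ of $\g_E$ and $(x_i')$ of $\g'_E$, and write
\begin{equation}\label{fractions}
\varphi(x_i)=b^{-1}a_i,\qquad\varphi^{-1}(x'_i)=c^{-1}d_i,\qquad
\varphi(c)=b_0^{-1}a_0,
\end{equation}
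where $a_i,b,a_0,b_0\in U'\otimes_{Z'}E$ and $c,d_i\in U\otimes_ZE$.

Let $A\subset E$ be a finitely generated $\Gamma$-stable subring on which
$\Gamma$ acts faithfully. We take it so large that the roots of both algebras,
the two central characters, the actions of $\Gamma$ on $\g_E$ and $\g'_E$, and
the elements in (\ref{fractions}) are defined over $A$. We may also assume that
$A$ contains the integers of the number field $E_0$ of all algebraic numbers in
$\Frac A$. Since $\cG^0$ fixes $E_0$, the group $\Gamma$ acts on $E_0$ through a
cyclic group. By Chebotarev's theorem it fixes infinitely many primes $\gq$ of
$E_0$.

The extension $\Frac A/E_0$ is regular. Hence for almost all of these $\gq$ the
ideal $\gp:=\gq A$ is prime, and $A_\gp$ is a $\Gamma$-stable discrete valuation
ring with uniformizer the rational prime $p\in\gq$. Denote its residue field by
$E_\gp$. A given nonzero element of $A$ remains nonzero in $E_\gp$ for almost
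all $\gp$, and a given transcendental element remains transcendental over
$\mathbb F_p$. We discard finitely many $\gp$ whenever necessary. In particular
we may assume that $\Gamma$ acts faithfully on $E_\gp$, and that the elements
\begin{equation}\label{AS}
c_\beta:=\lambda_\beta^p-\lambda_\beta\in E_\gp,\qquad\beta\in\Phi,
\end{equation}
are distinct and nonzero, and similarly for $\g'$. Clearly
$\gamma(c_\beta)=c_{\gamma\beta}$.

For large $p$, Kostant's results persist modulo $p$. So the $A_\gp$-subalgebra
of $U\otimes_ZE$ generated by the $x_i$ is free over $A_\gp$, and its reduction
$U_\gp$ has $\gr U_\gp=E_\gp[\cN]$, a normal domain. The $p$-adic valuation of
this subalgebra therefore extends to a valuation $v_\gp$ of $D\otimes_KE$ with
residue skew field $D_\gp:=\Frac U_\gp$. The center of $D_\gp$ has the Poisson
bracket $\{\bar a,\bar b\}:=-\overline{[a,b]/p}$, where $a$ and $b$ are arbitrary
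lifts. Put $\zeta(x):=x^p-x^{[p]}$. We need two known facts, both valid for
large $p$.

$\bullet$ The center $C_\gp$ of $U_\gp$ is generated over $E_\gp$ by the
$\zeta(x_i)$. With these as linear coordinates, it is the ring of functions on
the regular semisimple orbit $O_\gp$ with root values (\ref{AS}). The algebra
$U_\gp$ is Azumaya of degree $p^n$ over $C_\gp$ (\cite{V}, \cite{BG}; see also
Section 3 of \cite{BMR}).

$\bullet$ We have $\{\zeta(x_i),\zeta(x_j)\}=\zeta([x_i,x_j])$ (\cite{KR}). Thus
the bracket on $C_\gp$ is the Kirillov--Kostant bracket.

\begin{lemma}\label{reduction}
For almost all $\gp$ the map $\varphi$ induces an isomorphism
$\varphi_\gp:D_\gp\to D'_\gp$. Its restriction to the centers is a
$\Gamma$-equivariant Poisson isomorphism $E_\gp(O_\gp)\to E_\gp(O'_\gp)$.
\end{lemma}
\noindent{\bf Proof.} For almost all $\gp$ the elements $b$, $a_0$, $b_0$ are
units for $v'_\gp$. By (\ref{fractions}), $\varphi$ then induces a homomorphism
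$U_\gp\to D'_\gp$ whose image generates $D'_\gp$ as a skew field. A nonzero
ideal of $U_\gp$ has nonzero intersection with $C_\gp$. So, if the kernel were
nonzero, $D'_\gp$ would be finite over a central subfield of transcendence degree
less than $2n$ over $E_\gp$. This is impossible, as $\dim O'_\gp=2n$. Hence the
homomorphism is injective, which means that $v'_\gp\circ\varphi=v_\gp$. The
assertions follow, since the brackets are defined in terms of the
$\Gamma$-invariant valuations $v_\gp$ and $v'_\gp$. \hfill$\square$

\begin{lemma}\label{degree}
The elements $\varphi_\gp(\zeta(x_i))$ are quotients of polynomials in the
$\zeta(x'_j)$ whose degrees are bounded independently of $\gp$. The same holds
for $\varphi_\gp^{-1}$.
\end{lemma}
\noindent{\bf Proof.} The coroots are brackets of root vectors, so we may assume
that $x_i$ is a root vector. Then $\zeta(x_i)=x_i^p$ and
$z:=\varphi_\gp(\zeta(x_i))=(b^{-1}a_i)^p$. Taking reduced norms and extracting a
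$p$-th root we get
$$z^{p^{n-1}}=\Nrd(a_i)/\Nrd(b),\qquad\Nrd(a_i),\ \Nrd(b)\in C'_\gp .$$
Let $s$ bound the PBW degrees of $a_i$ and $b$. The PBW degree extends to a
homomorphism $(D'_\gp)^\times\to\Z$. By Wedderburn's factorization theorem
$\Nrd(a)$ is a product of $p^n$ conjugates of $a$, so the two norms have PBW
degree at most $sp^n$. On $C'_\gp$ the PBW degree is $p$ times the degree in the
$\zeta(x_j')$, because the relative Frobenius map of $\cN$ is dominant. Thus the
two norms have degree at most $sp^{n-1}$ in the $\zeta(x_j')$.

Let $\overline O$ be the projective closure of $O'_\gp$. Its section at infinity
is $\mathbb P(\cN)$, and it is projectively normal of degree $|W|$. We have
written $z^{p^{n-1}}$ as a quotient of two forms of degree $sp^{n-1}$. Hence the
polar divisor of $z$ on $\overline O$ has degree at most $s|W|$. Over an
algebraically closed field, a prime divisor of degree $j$ lies on a hypersurface
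of degree at most $j$ not containing $\overline O$. Multiplying the equations of
such hypersurfaces, we find a form $f\neq0$ on $\overline O$, of degree at most
$s|W|$, for which $zf$ has no poles. By projective normality $zf$ is a form of
the same degree. This condition on $f$ is linear, so it has a nonzero solution
over $E_\gp$. The argument for $\varphi_\gp^{-1}$ is the same. \hfill$\square$

\medskip
The bound allows us to return to characteristic zero, which was used in Step 3
of the proof of Proposition \ref{integral}.

\begin{proposition}\label{limit}
There is a field $\mathbf E$ of characteristic zero with a faithful action of
$\Gamma$, and there are $\mathbf E$-generic orbits $O$ and $O'$ over
$\mathbf k:=\mathbf E^\Gamma$, in Lie algebras with root systems $\Phi$ and
$\Phi'$, such that:

$\bullet$ $\mathbf k(O)$ and $\mathbf k(O')$ are isomorphic Poisson fields over
$\mathbf k$;

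$\bullet$ the actions of $\Gamma$ on $V$ and $V'$ defined by $O$ and $O'$ are
those coming from the inclusions $V,V'\subset E$.
\end{proposition}
\noindent{\bf Proof.} Let $\mathbf E$ be a nonprincipal ultraproduct of the
fields $E_\gp$. The elements (\ref{AS}) define distinct nonzero elements
$c_\beta\in\mathbf E$, and hence a regular semisimple orbit $O_{\mathbf E}$ in the
split Lie algebra over $\mathbf E$. Since $\gr C_\gp=E_\gp[\cN]$, the sequences
of bounded degree in the ultraproduct of the $C_\gp$ form the Poisson algebra
$\mathbf E[O_{\mathbf E}]$.

The map $\zeta$ is $p$-semilinear and commutes with $\Gamma$. So $\Gamma$
preserves the span of the $\zeta(x_i)$, and it preserves the bracket. Thus it
acts on the split Lie algebra over $\mathbf E$ by semilinear automorphisms which
preserve $O_{\mathbf E}$. Galois descent yields the orbit $O$ over $\mathbf k$,
and $O'$ is obtained in the same way. The second assertion follows from
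$\gamma(c_\beta)=c_{\gamma\beta}$. By Lemmas \ref{reduction} and \ref{degree},
the ultraproduct of the $\varphi_\gp$ restricts to a $\Gamma$-equivariant
Poisson isomorphism $\mathbf E(O)\to\mathbf E(O')$. Taking invariants we obtain
the first assertion. \hfill$\square$

\section{Lie Fields and Tits Indices}

In this section we combine Theorem \ref{orbits} and Proposition \ref{limit} to
match the fields $K_J$ of the two Lie algebras. Recall that $\g$ has {\it inner
type $A$} if $\g\simeq\mathfrak{sl}_1(\mathcal A)$ for a central simple
$k$-algebra $\mathcal A$.

\begin{lemma}\label{lattices}
Assume that $\g$ is not of inner type $A$, and let $\alpha$ be its dominant
short root.

(i) If $\g$ is not of type $C_3$, the $\cG$-modules $V$ and $V'$ are isomorphic.

(ii) If $\g$ is of type $C_3$, the actions of $\cG$ on $V$ and $V'$ have the
same kernel, and the stabilizer of $\alpha$ in $\cG^0$ fixes a nonzero vector of
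$V'$.
\end{lemma}
\noindent{\bf Proof.} Let $\sigma\in\cG$. In type $A$ we require $\sigma$ to
induce the nontrivial automorphism of the Dynkin diagram of $\g$, so that
$\cG_\sigma$ acts on $V$ through $W\times\{\pm1\}$. In all cases the admitted
elements $\sigma$ generate $\cG$. Let $N$ be the stabilizer of $\alpha$ in
$\cG_\sigma$.

Since $r\geq2$, some coroot takes the value $1$ on $\alpha$, so
$\alpha\notin2P$. Outside type $A$ the roots orthogonal to $\alpha$ span a
hyperplane, while in type $A$ the image of $N$ contains $-s_\alpha$. Hence
$V^N=\Q\alpha$. By Proposition \ref{limit} and Theorem \ref{orbits} there is a
nonzero $\chi\in V'$ such that $\gamma\alpha=\pm\alpha$ implies
$\gamma\chi=\pm\chi$, with the same sign, for $\gamma\in\cG_\sigma$.

Let $M$ be the $\cG_\sigma$-module of odd $\Q$-valued functions on the set
$W\alpha$ of short roots. It is induced from the sign character of the
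stabilizer of $\{\pm\alpha\}$. By Frobenius reciprocity the irreducible modules
$V$ and $V'$ both occur in $M$. In particular, an element of $\cG_\sigma$ which
is trivial on $V$ is trivial on $V'$. In type $C_3$ every $\sigma$ is admitted
and we may interchange $\g$ and $\g'$, which proves (ii).

Next, $\operatorname{End}M$ is the space of $N$-invariant $f\in M$ with
$f(s_\alpha\beta)=-f(\beta)$. Such an $f$ vanishes on the short roots orthogonal
to $\alpha$. It is therefore determined by $f(\alpha)$ and by its restriction to
$$\Sigma:=\{\beta\in W\alpha\mid\langle\beta,\alpha^\vee\rangle=1\}.$$
In type $B$ the set $\Sigma$ is empty, and in the other types it is a single
$N$-orbit. Indeed, for $A_r$ it consists of the roots
$\varepsilon_1-\varepsilon_j$ and $\varepsilon_j-\varepsilon_{r+1}$,
$1<j\le r$, and $-s_\alpha$ exchanges the two families. For $C_r$ and $D_r$ it
consists of the $\varepsilon_i\pm\varepsilon_j$ with $i\leq2<j$. For $G_2$,
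$F_4$, $E_6$, $E_7$, $E_8$ it has $2$, $8$, $20$, $32$, $56$ elements, which
project to the weights of a minuscule module of $A_1$, $B_3$, $A_5$, $D_6$,
$E_7$, respectively.

Thus $\dim\operatorname{End}M\leq2$, and the complement of $V$ in $M$ is zero or
irreducible. If $V'\not\simeq V$, then $V'$ is this complement and there are
exactly $2r$ positive short roots. This happens only for $A_3$ and $C_3$. For
$A_3$, the complement is $\Lambda^2V$ as a $\cG^0$-module. Every element of
$\cG^0$ has determinant one on $\Lambda^2V$, whereas $W'$ contains reflections,
so this case is excluded. Hence $V\simeq V'$ as $\cG_\sigma$-modules. A
$\cG^0$-isomorphism $V\to V'$ is unique up to a scalar. It therefore commutes
with every admitted $\sigma$, and (i) follows. \hfill$\square$

\medskip
We come to the main result of the paper.

\begin{theorem}\label{main}
Let $k$ be a field of characteristic zero, and let $\g$ and $\g'$ be $k$-forms
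of the same simple Lie algebra over $\bar k$. Assume that $D(\g)$ and $D(\g')$
are isomorphic $k$-algebras. Then there is a $\Gal_k$-equivariant isomorphism
of the Dynkin diagrams which identifies the Tits indices of $\g_F$ and $\g'_F$
for every field extension $F/k$.
\end{theorem}
\noindent{\bf Proof.} {\it Case 1: one of the algebras, say $\g$, is not of
inner type $A$, and the type is not $C_3$.} Let $V\to V'$ be the isomorphism of
Lemma \ref{lattices}, (i). It conjugates $W$ to $W'$, and so it maps Weyl
chambers to Weyl chambers. After changing the embedding of $L'$ by an element
of $W'$, we may assume that it matches the dominant chambers. Their walls then
give a $\Gal_k$-equivariant isomorphism $\iota:\Delta\to\Delta'$ of Coxeter
diagrams.

The stabilizer in $\cG$ of the dominant chamber has fixed field
$K_\emptyset$. Hence $K_\emptyset=K'_\emptyset$ and $L=L'$, and the simple
reflections $s_\beta$ and $s_{\iota\beta}$ are the same automorphism of $L$.
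These identifications persist when $k$ is replaced by $F$. For every
$\Gal_F$-stable $J$ we thus obtain an $F$-isomorphism
$D(\g_F)_J\simeq D(\g'_F)_{\iota J}$. By Proposition \ref{index},
$$X_J(F)\neq\emptyset\quad\Longleftrightarrow\quad X'_{\iota J}(F)\neq\emptyset.$$
This proves the theorem unless $\iota$ reverses the arrow of a diagram $B_2$,
$G_2$, or $F_4$. In that event $\g_F$ and $\g'_F$ still have the same $F$-rank.
In these three types the $F$-rank determines the index (Table II in \cite{T}),
so we may replace $\iota$ by the isomorphism of Dynkin diagrams.

{\it Case 2: type $C_3$.} By the same table there are three indices: the split
one, the anisotropic one, and one whose minimal parabolic subalgebra has type
$J=\{\alpha_1,\alpha_3\}$. The group $W_J$ is the stabilizer of $\alpha$. The
kernel of the action of $\cG$ on $V$ has fixed field $K_\emptyset$, so Lemma
\ref{lattices}, (ii), gives $K_\emptyset=K'_\emptyset$. By Proposition
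\ref{index}, $\g_F$ is split if and only if $\g'_F$ is.

Moreover $W_J$ fixes a nonzero vector of $V'$, which we may assume to be
dominant. Hence $K'_{J'}\subseteq K_J$ for some $J'\neq\Delta'$. If $\g_F$ is
isotropic, then $D(\g_F)_J$ has an $F$-place. So does its skew subfield
$D(\g'_F)_{J'}$, and $\g'_F$ is isotropic. The converse holds by symmetry.

{\it Case 3: $\g=\mathfrak{sl}_1(\mathcal A)$ and
$\g'=\mathfrak{sl}_1(\mathcal A')$.} Suppose that $\g$ is split, and put
$E:=K'_\emptyset$, a finite extension of $K$. A regular nilpotent element of
$\g$ is a smooth $E$-point of $\gr(U\otimes_ZE)=E[\cN]$. By Lemma \ref{place},
(i), the skew field $D\otimes_KE\simeq D'_\emptyset$ has an $E$-place. Lemma
\ref{flag} and Lemma \ref{place}, (ii), now give
$X'_\emptyset(E)\neq\emptyset$. Since $E$ is purely transcendental over $k$, we
get $X'_\emptyset(k)\neq\emptyset$, i.e.\ $\g'$ is split.

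Applying this over every $F$, and in both directions, we see that $\mathcal A$
and $\mathcal A'$ have the same splitting fields. By Amitsur's theorem,
\cite{A}, they generate the same subgroup of the Brauer group of $k$. Hence
$\mathcal A_F$ and $\mathcal A'_F$ have the same Schur index for all $F$, and
the Schur index determines the Tits index. \hfill$\square$

\begin{corollary}\label{real}
Two real forms of a complex simple Lie algebra are isomorphic if and only if
their Lie fields are isomorphic as rings.
\end{corollary}
\noindent{\bf Proof.} The center of either Lie field is a field of rational
functions over $\R$. In it, $\R$ is the set of elements having roots of all odd
orders. A ring isomorphism of the Lie fields therefore restricts to an
automorphism of $\R$, which is the identity. Theorem \ref{main} shows that the
two forms have the same Tits index, i.e.\ the same Satake diagram. This diagram
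determines a real form, see \cite{T}. \hfill$\square$

\medskip
Over other fields Theorem \ref{main} has the following applications. In each of
them $\g$ and $\g'$ are forms of the same algebra with $k$-isomorphic Lie
fields.

Let $\g$ be of type $B$. Then $\g=\mathfrak{so}(q)$ and $\g'=\mathfrak{so}(q')$
for quadratic forms of the same odd dimension, and $q$ and $q'$ have equal Witt
indices over every extension of $k$. A theorem of Izhboldin, \cite{I}, states
that two such forms are similar. Hence $\g\simeq\g'$ for every $k$.

Let $\g$ be of type $G_2$. Then $\g$ and $\g'$ are the derivation algebras of
two octonion algebras with the same splitting fields. Each of the two norm forms
is a threefold Pfister form which becomes hyperbolic over the function field of
the other. By the subform theorem they are isometric, and again
$\g\simeq\g'$ for every $k$.

Let $k$ be a number field and let $\g$ be of type $B$, $C$, $E_7$, $E_8$,
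$F_4$, or $G_2$. Over a nonarchimedean completion of $k$ there is at most one
nonsplit form of the given type, and over a real completion the index
determines the form. So $\g$ and $\g'$ are isomorphic over all completions. In
these types the automorphism group is the adjoint group, whose first Galois
cohomology satisfies the Hasse principle (Chapter 6 of \cite{PR}). Therefore
$\g\simeq\g'$.

Let $\g=\mathfrak{sl}_1(\mathcal A)$. Then $\g'=\mathfrak{sl}_1(\mathcal A')$,
where $\mathcal A$ and $\mathcal A'$ generate the same subgroup of the Brauer
group. If the exponent of $\mathcal A$ divides $4$ or $6$, then $\mathcal A'$ is
isomorphic to $\mathcal A$ or to its opposite, and $\g\simeq\g'$. For quaternion
algebras this extends the isomorphism theorem of \cite{M}, in characteristic
zero, from enveloping algebras to their skew fields of fractions.

\medskip
\noindent{\bf Remark.} Over a general field, the Tits indices over all
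extensions do not always determine a form, and our method says nothing more in
such cases. For example, let $\mathcal A$ be a division algebra of degree five
and let $\mathcal A'$ be the division algebra in the class of
$\mathcal A^{\otimes2}$. We do not know whether $\mathfrak{sl}_1(\mathcal A)$ and
$\mathfrak{sl}_1(\mathcal A')$ have isomorphic Lie fields.

\end{document}
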